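\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Div}{\textup{Div}}
\newcommand{\Prin}{\textup{Pr}}
\newcommand{\Pic}{\textup{Pic}}
\newcommand{\Nrd}{\textup{Nrd}}
\newcommand{\Fitt}{\textup{Fitt}}
\newcommand{\Mat}{\textup{Mat}}
\newcommand{\op}{\textup{op}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{def1}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title[A short proof of the main conjecture for graphs]{A short proof of the non-commutative Iwasawa main conjecture for voltage covers of graphs}
\author{Claude}
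\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X_n)_n$ be the tower of covers of a finite graph defined by a voltage assignment with values in a uniform pro-$p$ group $G$. The main conjecture of Kleine and M\"uller says that the Fitting invariant of $\varprojlim_n \Pic(X_n)$ is generated by the reduced norm of the Laplacian. In this article we deduce it from one factorisation of block matrices over $\Z_p\llbracket G\rrbracket$. The proof starts from the definitions and uses no results on Fitting invariants or on the structure of Iwasawa modules. The group need not be uniform, and the graphs need not be connected.

The same factorisation gives the known inclusion for the Jacobians. We also explain how the transposed matrix in the original formulation has to be read.
\end{abstract}

\maketitle

\section{Introduction}
Iwasawa theory began with the discovery that the class groups in a $\Z_p$-tower of number fields are governed by a single module over a completed group ring (see \cite{iwasawa}). A \emph{main conjecture} expresses a determinant-like invariant of such a module through values of $L$-functions. The prototype is the theorem of Mazur and Wiles \cite{mazur-wiles}.

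There is a parallel theory for towers of finite graphs, in which the number of spanning trees replaces the class number. It goes back to Valli\`eres \cite{vallieres}, and its module-theoretic side to Gonet \cite{gonet}. Kleine and M\"uller proved a main conjecture for $\Z_p^l$-covers in \cite{KM-abelian}. Fitting ideals were studied by Kataoka \cite{kataoka-graphs} for abelian covers, and recently by Gambheera \cite{gambheera} for branched towers.

The non-commutative case is the subject of the article \cite{KM} of Kleine and M\"uller. Let $X$ be a finite graph, and let $\alpha$ be a voltage assignment on $X$ with values in a profinite group $G$. Suppose that we are given open normal subgroups $G_0 \supseteq G_1 \supseteq \cdots$ of $G$ with trivial intersection. The quotients $G/G_n$ define covers $X_n$ of $X$, and $\Pic_\infty = \varprojlim_n \Pic(X_n)$ is a left module over $\Lambda = \Z_p\llbracket G\rrbracket$. Following Nickel \cite{nickel-definition, nickel-notes}, one attaches to it the \emph{Fitting invariant} $\Fitt_\Lambda(\Pic_\infty)$. This is an ideal of a commutative ring $I(\Lambda)$, generated by reduced norms coming from \emph{all} finite presentations of the module. On the analytic side one has the Laplacian $\Delta = D - A_\alpha$, formed from the degree matrix and the voltage adjacency matrix. Its reduced norm interpolates the algebraic parts of the Artin--Ihara $L$-functions at $u=1$. The goal of this article is a short proof of the following result.

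\begin{thm}\label{thm:main}
For all $X$, $G$ and $\alpha$ as above, we have an equality of ideals of $I(\Lambda)$
\[ \Fitt_\Lambda(\Pic_\infty) = \langle \Nrd(\Delta) \rangle_{I(\Lambda)}. \]
\end{thm}

The case where $G$ is uniform, $G_n = G^{p^n}$ and all the $X_n$ are connected is \cite[Theorem~1.1]{KM}. There the relations of a module are listed in columns rather than rows, so that the Laplacian appears as $D - A_\alpha^t$. For left modules, the reduced norm of a matrix written in this way must be formed over the opposite ring, and then the two formulas are identical. In Section~\ref{section:transpose} we check this, and we show by an example that the precaution is necessary.

The proof in \cite{KM} has three stages. First, a square presentation of $\Pic_\infty$ is obtained from a study of the divisor modules of the infinite cover \cite[Section~3]{KM}. Next, at each finite level, a result of Nickel \cite[Proposition~1.1(4)]{nickel-stark} shows that a square presentation computes the Fitting invariant. This result belongs to a theory for orders in separable algebras, in which presentations are compared through projective covers and minimal resolutions (see \cite[Section~2]{nickel-notes}). Finally, since $\Lambda$ is in general not such an order, one shows that Fitting invariants commute with the projective limit, by lifting presentations and a density argument \cite[Lemma~5.15]{KM}.

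We obtain the presentation from a few lines of compactness, and we replace the second and third stages by the identity
\[ \begin{pmatrix} H & 0 \\ -Q & I \end{pmatrix} = \begin{pmatrix} H & U \\ -Q & V \end{pmatrix} \begin{pmatrix} I & -P \\ 0 & \Delta \end{pmatrix}. \]
Here $H$ is any square matrix of relations among any generators of $\Pic_\infty$, and $P,Q,U,V$ are suitable matrices over $\Lambda$. The identity shows that $\Nrd(\Delta)$ divides $\Nrd(H)$, which is the content of the theorem.

The ingredients have well-known precedents. Comparing two generating systems by passing to their union is the classical way to show that the ideals of Fitting \cite{fitting} are well defined over a commutative ring (see \cite[Lemma~IV.1.1]{lombardi-quitte}). The closest non-commutative argument that we know is due to Kataoka \cite[Section~2.3]{kataoka-fitting}. Working over an order, with a torsion module of projective dimension at most one, he factors a presentation through a square matrix after making a stably free module of relations free. The explicit identity above needs no hypothesis on the ring and no injectivity, and this is why it can be applied to $\Lambda$ directly. The description of a Picard group as the cokernel of the voltage Laplacian is standard (see \cite{gonet, kataoka-graphs, KM}).

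\vspace{2mm}
The \emph{article is organised as follows}. Section~\ref{section:background} contains the definitions. The presentation of $\Pic_\infty$ is derived in Section~\ref{section:structure}, and the factorisation in Section~\ref{section:Fitting}. In Section~\ref{section:main} we combine them to prove Theorem~\ref{thm:main}, and we draw some consequences. The last section, on which the proof does not depend, concerns the transposed matrix and ends with the example.

\section{Background}\label{section:background}
Apart from the greater generality, the objects defined in this section are those of \cite{KM}.

\subsection{Group rings, reduced norms and Fitting invariants}
Fix a prime $p$, and let $G$ and $(G_n)_n$ be as in the introduction. We put
\[ G^{(n)} = G/G_n, \qquad \Lambda_n = \Z_p[G^{(n)}], \qquad \Lambda = \varprojlim_n \Lambda_n. \]
The ring $\Lambda$ is compact, and the projections $\pi_n \colon \Lambda \longrightarrow \Lambda_n$ are continuous and surjective. All modules are left modules. Elements of $\Lambda^a$ are rows, and an $a \times b$ matrix $h$ stands for the homomorphism $\Lambda^a \longrightarrow \Lambda^b$, $u \mapsto uh$. We write $I_b$ for the identity matrix of size $b$, and $Z(R)$ for the centre of a ring $R$.

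Let $M$ be a square matrix over $\Lambda_n$. For a representation $\rho \colon G^{(n)} \longrightarrow \textup{GL}_d(\overline{\Q}_p)$, let $\rho(M)$ be the block matrix obtained by applying $\rho$ to each entry. The \emph{reduced norm} of $M$ (see \cite[\S 7D]{curtis-reiner}) is the element $\Nrd(M) \in Z(\Q_p[G^{(n)}])$ characterised by
\begin{equation}\label{eq:nrd}
\rho(\Nrd(M)) = \det(\rho(M)) \, I_d \qquad \text{for all irreducible $\rho$.}
\end{equation}
The usual rules for determinants give $\Nrd(I_b) = 1$ and
\begin{equation}\label{eq:rules}
\begin{gathered}
\Nrd(MM') = \Nrd(M)\,\Nrd(M'), \\
\Nrd\begin{pmatrix} M & 0 \\ * & M'' \end{pmatrix} = \Nrd\begin{pmatrix} M & * \\ 0 & M'' \end{pmatrix} = \Nrd(M)\,\Nrd(M'')
\end{gathered}
\end{equation}
for square matrices $M$, $M'$, $M''$, the first two of equal size. Hence the $Z(\Lambda_n)$-module $I(\Lambda_n)$ spanned by the reduced norms of all square matrices over $\Lambda_n$ is a commutative ring.

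An irreducible representation of $G^{(n)}$ remains irreducible when inflated to $G^{(n+1)}$. By \eqref{eq:nrd}, reduced norms therefore commute with the projection from level $n+1$ to level $n$. This projection also maps $Z(\Lambda_{n+1})$ into $Z(\Lambda_n)$, so we may define
\[ I(\Lambda) = \varprojlim_n I(\Lambda_n), \qquad \Nrd(M) = \big(\Nrd(\pi_n(M))\big)_n \in I(\Lambda) \]
for each square matrix $M$ over $\Lambda$. The rules \eqref{eq:rules} hold over $\Lambda$ because they hold at each level.

\begin{def1}[{\cite[Definition~5.13]{KM}}]\label{def:fitt}
Let $N$ be a finitely presented $\Lambda$-module. Its \emph{Fitting invariant} $\Fitt_\Lambda(N)$ is the ideal of $I(\Lambda)$ generated by the elements $\Nrd(H)$, where
\[ \Lambda^a \stackrel{h}{\longrightarrow} \Lambda^b \longrightarrow N \longrightarrow 0 \]
runs through all finite presentations of $N$, and $H$ runs through the $b \times b$ submatrices of $h$.
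\end{def1}

\subsection{Graphs and voltage covers}
Our graphs are undirected and locally finite, and they may have loops and multiple edges. Every edge, including every loop, gives two opposite directed edges $e$ and $\bar e$. We write $o(e)$ and $t(e)$ for the origin and the terminus of $e$.

For a graph $Y$, let $\Div(Y)$ be the free $\Z_p$-module on the vertices. Let $\Div^0(Y)$ be the submodule of divisors whose degree, i.e.\ sum of coefficients, is zero. Let $\Prin(Y)$ be the submodule spanned by the divisors
\[ p_w = \sum_{o(e) = w} (w - t(e)), \]
where $w$ runs through the vertices. The \emph{Picard group} and the \emph{Jacobian} are $\Pic(Y) = \Div(Y)/\Prin(Y)$ and $J(Y) = \Div^0(Y)/\Prin(Y)$.

Now let $X$ be a finite graph with vertices $v_1, \ldots, v_m$. A \emph{voltage assignment} is a map $\alpha$ from the directed edges of $X$ to $G$ with $\alpha(\bar e) = \alpha(e)^{-1}$. The derived graph $X_n$ has the vertices $(v_i, g)$ with $g \in G^{(n)}$. For each directed edge $e$ of $X$ and each $g \in G^{(n)}$ it has a directed edge from $(o(e), g)$ to $(t(e), g\alpha(e))$. The group $G^{(n)}$ acts on $X_n$ by left multiplication in the second coordinate. Using the natural maps $X_{n+1} \longrightarrow X_n$, we obtain the $\Lambda$-modules
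\[ \Pic_\infty = \varprojlim_n \Pic(X_n), \qquad J_\infty = \varprojlim_n J(X_n). \]
Finally, let $D$ be the diagonal matrix whose $i$-th entry is the number of directed edges with origin $v_i$, and put
\[ A_\alpha = \Big( \sum_{o(e) = v_i,\; t(e) = v_j} \alpha(e) \Big)_{i,j}, \qquad \Delta = D - A_\alpha \in \Mat_{m \times m}(\Lambda). \]

\section{The algebraic structure of the Picard module}\label{section:structure}
The only fact about graphs that we need is that the Laplacian presents $\Pic_\infty$.

\begin{lemma}\label{lemma:presentation}
There is an isomorphism of $\Lambda$-modules $\Pic_\infty \cong \Lambda^m/\Lambda^m \Delta$.
\end{lemma}
\begin{proof}
Identify $\Div(X_n)$ with $\Lambda_n^m$ by sending $(v_i, g)$ to $g$ times the $i$-th standard basis vector. Then
\[ p_{(v_i,g)} = \sum_{o(e) = v_i} \big( (v_i, g) - (t(e), g\alpha(e)) \big) \]
is $g$ times the $i$-th row of $\pi_n(\Delta)$. Thus $\Pic(X_n) = \Lambda_n^m/\Lambda_n^m \pi_n(\Delta)$, compatibly in $n$, and the maps $\pi_n$ induce a homomorphism $\varphi \colon \Lambda^m \longrightarrow \Pic_\infty$ which vanishes on $\Lambda^m\Delta$.

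Given $(c_n)_n \in \Pic_\infty$ and $z \in \ker(\varphi)$, consider the sets
\[ S_n = \{ u \in \Lambda^m \mid \pi_n(u) \text{ represents } c_n \}, \qquad T_n = \{ u \in \Lambda^m \mid \pi_n(u\Delta) = \pi_n(z) \}. \]
Both $(S_n)_n$ and $(T_n)_n$ are decreasing sequences of non-empty closed subsets of the compact space $\Lambda^m$, so both have non-empty intersection. An element of $\bigcap_n S_n$ is a preimage of $(c_n)_n$, and an element $u \in \bigcap_n T_n$ satisfies $z = u\Delta$. Hence $\varphi$ is surjective with kernel $\Lambda^m \Delta$.
\end{proof}

\begin{rem}
In \cite{KM} the module $\Pic_\infty$ is also described as $\Lambda \otimes_{\Z_p[G]} \Pic(X_\infty)$, where $X_\infty$ is the derived graph formed with $G$ itself. This is the same module. Indeed, the computation at the start of the proof shows that $\Pic(X_\infty) = \Z_p[G]^m/\Z_p[G]^m\Delta$, and the tensor product is right exact.
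\end{rem}

\section{Relations in quadratically presented modules}\label{section:Fitting}
In this section we prove the factorisation announced in the introduction. If $y$ is a column with entries $y_1, \ldots, y_b$ in a $\Lambda$-module, and if $B = (B_{ij})$ is a matrix over $\Lambda$ with $b$ columns, then $By$ denotes the column with entries $\sum_j B_{ij} y_j$.

\begin{prop}\label{prop:key}
Let $L \in \Mat_{m \times m}(\Lambda)$ and $N = \Lambda^m/\Lambda^m L$. Let $y$ be a column of $b$ elements which generate $N$, and suppose that $H \in \Mat_{b \times b}(\Lambda)$ satisfies $Hy = 0$. Then there is a square matrix $C$ over $\Lambda$ such that
\[ \Nrd(H) = \Nrd(C) \, \Nrd(L). \]
\end{prop}
\begin{proof}
Let $x$ be the column formed by the classes in $N$ of the standard basis vectors of $\Lambda^m$. If a matrix $B$ satisfies $Bx = 0$, then its rows lie in $\Lambda^m L$, i.e.\ $B$ is a left multiple of $L$.

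Since both $x$ and $y$ generate $N$, there are $P \in \Mat_{b \times m}(\Lambda)$ and $Q \in \Mat_{m \times b}(\Lambda)$ with $y = Px$ and $x = Qy$. Then $HPx = 0$ and $(I_m - QP)x = 0$. Therefore
\[ HP = UL, \qquad I_m - QP = VL \]
for some $U \in \Mat_{b \times m}(\Lambda)$ and $V \in \Mat_{m \times m}(\Lambda)$. These two equations say that
\[ \begin{pmatrix} H & 0 \\ -Q & I_m \end{pmatrix} = \begin{pmatrix} H & U \\ -Q & V \end{pmatrix} \begin{pmatrix} I_b & -P \\ 0 & L \end{pmatrix}. \]
Let $C$ be the first factor on the right, and take reduced norms using \eqref{eq:rules}.
\end{proof}

\begin{rem}
The proof works over any ring whose square matrices carry a function with $\Nrd(I_b) = 1$ and the properties \eqref{eq:rules}. In particular, it also reproves the result of Nickel for orders which was mentioned in the introduction.
\end{rem}

\section{The non-commutative main conjecture}\label{section:main}
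The theorem is now a matter of putting the two previous sections together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:presentation}, the square matrix $\Delta$ presents $\Pic_\infty$. Hence $\Nrd(\Delta) \in \Fitt_\Lambda(\Pic_\infty)$.

Conversely, let $\Lambda^a \stackrel{h}{\longrightarrow} \Lambda^b \longrightarrow \Pic_\infty \longrightarrow 0$ be any finite presentation. The images of the standard basis vectors of $\Lambda^b$ form a column $y$ of generators with $hy = 0$. A $b \times b$ submatrix $H$ of $h$ consists of $b$ rows of $h$, so $Hy = 0$. Proposition~\ref{prop:key} with $L = \Delta$ gives $\Nrd(H) = \Nrd(C)\,\Nrd(\Delta)$, and $\Nrd(C) \in I(\Lambda)$. Thus every generator of $\Fitt_\Lambda(\Pic_\infty)$ lies in $\langle \Nrd(\Delta) \rangle_{I(\Lambda)}$.
\end{proof}

The link with $L$-functions comes directly from the definitions. For an irreducible representation $\rho$ of $G^{(n)}$ of dimension $d$, the algebraic part of the Artin--Ihara $L$-function considered in \cite[Section~4]{KM} is the polynomial
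\[ h(\rho, X_n/X, u) = \det\big( I_{md} - \rho(A_\alpha) u + (\rho(D) - I_{md}) u^2 \big). \]
Setting $u = 1$ and using \eqref{eq:nrd}, we find that
\begin{equation}\label{eq:interpolation}
\rho(\Nrd(\Delta)) = h(\rho, X_n/X, 1) \, I_d.
\end{equation}
As $n$ and $\rho$ vary, these equations determine $\Nrd(\Delta)$. So our generator is the unique element with the interpolation property required of the $p$-adic $L$-function in \cite[Lemma~5.5]{KM}.

In Proposition~\ref{prop:key} the rows of $H$ need not generate all relations. We can therefore also read off the results of \cite[Proposition~5.16 and Lemma~6.5]{KM} on the annihilators of $\Pic_\infty$ and on the Jacobians.

\begin{corollary}
Let $\lambda \in \Lambda$.
\begin{enumerate}
\item[(a)] If $\lambda$ annihilates $\Pic_\infty$, then $\Nrd(\lambda)^m \in \langle \Nrd(\Delta) \rangle_{I(\Lambda)}$.
\item[(b)] Suppose that $J_\infty$ is finitely presented, as is the case for uniform $G$ since $\Lambda$ is then Noetherian. If $\lambda$ lies in the augmentation ideal, for instance if $\lambda = g-1$ with $g \in G$, then
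\[ \Nrd(\lambda) \cdot \Fitt_\Lambda(J_\infty) \subseteq \langle \Nrd(\Delta) \rangle_{I(\Lambda)}. \]
\end{enumerate}
\end{corollary}
\begin{proof}
Let $x_1, \ldots, x_m$ be the generators of $\Pic_\infty$ given by Lemma~\ref{lemma:presentation}. For (a), apply Proposition~\ref{prop:key} to these generators and to $H = \lambda I_m$.

For (b), let $y$ be a column of generators of $J_\infty$, and let $H$ be a square matrix with $Hy = 0$. The module $J_\infty$ is the kernel of the degree map $\Pic_\infty \longrightarrow \Z_p$, and $x_1$ has degree one. Hence $y$ and $x_1$ together generate $\Pic_\infty$. Since $\lambda x_1$ has degree zero, we have $\lambda x_1 = qy$ for some row $q$. Therefore
\[ \begin{pmatrix} H & 0 \\ -q & \lambda \end{pmatrix} \begin{pmatrix} y \\ x_1 \end{pmatrix} = 0, \]
and Proposition~\ref{prop:key} shows that $\Nrd(\Delta)$ divides $\Nrd(H)\,\Nrd(\lambda)$ in $I(\Lambda)$.
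\end{proof}

\begin{rem}
We did not need to know that $\Pic_\infty$ is a torsion module. This is where connectedness matters, and we recall the argument of \cite[Lemma~3.1]{KM}. Let $G \neq 1$ be uniform, let all $X_n$ be connected, and suppose that $u\Delta = 0$. The kernel of the Laplacian of a finite connected graph consists of the constant divisors, so all coefficients of $\pi_n(u)$ are equal to some $c_n \in \Z_p$. Then $c_n = [G_n : G_k]\, c_k$ for all $k \geq n$, which forces $c_n = 0$. Thus $\Delta$ is injective, and its cokernel has $\Lambda$-rank zero.
\end{rem}

\section{Relation to the transposed Laplacian}\label{section:transpose}
In this final section we translate Theorem~\ref{thm:main} into the notation of \cite{KM}, where the images of basis vectors are recorded in columns. Each of our matrices $M$ is then replaced by $M^t$, and $\Delta$ becomes $D - A_\alpha^t$.

In column notation, the composition of homomorphisms of free \emph{left} $\Lambda$-modules corresponds to the product of matrices over the opposite ring $\Lambda^{\op}$. The reduced norm of an endomorphism is therefore the reduced norm $\Nrd_{\Lambda^{\op}}$ of its column matrix. The irreducible representations of the opposite group of $G^{(n)}$ are the maps $g \mapsto \rho(g)^t$, with $\rho$ irreducible. Applying such a map to the entries of $M^t$ gives $\rho(M)^t$, so \eqref{eq:nrd} yields
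\[ \Nrd_{\Lambda^{\op}}(M^t) = \Nrd(M). \]
Consequently the change of notation affects neither $I(\Lambda)$ nor the Fitting invariant, and Theorem~\ref{thm:main} becomes
\[ \Fitt_\Lambda(\Pic_\infty) = \langle \Nrd_{\Lambda^{\op}}(D - A_\alpha^t) \rangle_{I(\Lambda)}. \]
This is the formula of \cite[Theorem~1.1]{KM}.

The two reduced norms are not distinguished in \cite{KM}, where $\rho(D - A_\alpha)$ and $\rho(D - A_\alpha^t)$ are treated as having the same determinant \cite[Corollary~4.2 and Remark~4.3]{KM}. For abelian $G$ this is correct. For every non-abelian uniform $G$, however, the following example shows that both the interpolation formula and the main conjecture would fail if one transposed the matrix and still formed its reduced norm over $\Lambda$.

\begin{example}
Let $G$ be a non-abelian uniform group with topological generators $g_1, \ldots, g_l$. Some $G^{(n)}$ is a non-abelian finite $p$-group, and so it has a non-abelian quotient in which all commutators are central. By Schur's lemma there are $\sigma, \tau \in G$ and an irreducible representation $\rho$ of $G^{(n)}$, of dimension $d$, such that $c = \sigma\tau\sigma^{-1}\tau^{-1}$ acts by a scalar $\zeta \neq 1$. We may assume that $\rho$ has entries in the ring of integers $\overline{\Z}_p$ of $\overline{\Q}_p$. Then every element of $I(\Lambda)$ acts through $\rho$ by a scalar in $\overline{\Z}_p$. Choose $k$ so large that the non-zero number $\delta = (2 - \zeta - \zeta^{-1})^d$ does not lie in $p^k\overline{\Z}_p$.

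Take a triangle whose edges $v_1 \to v_2$, $v_2 \to v_3$ and $v_1 \to v_3$ have the voltages $\sigma$, $\tau$ and $\tau\sigma$. Form $X$ by attaching at $v_1$, for each $i$, exactly $p^k$ loops of voltage $g_i$. The lifts of these loops connect the fibre over $v_1$, so all graphs in the tower are connected. Modulo $p^k$, the matrix $\Delta$ is congruent to
\[ \Delta_0 = \begin{pmatrix} 2 & -\sigma & -\tau\sigma \\ -\sigma^{-1} & 2 & -\tau \\ -(\tau\sigma)^{-1} & -\tau^{-1} & 2 \end{pmatrix}. \]
The product of $\Delta_0^t$ with the column $(1, \sigma, \tau\sigma)^t$ is zero. Hence $\det(\rho(\Delta_0^t)) = 0$, and $\det(\rho(\Delta^t)) \in p^k \overline{\Z}_p$.

On the other hand, let $W = \textup{diag}(1, \sigma, \sigma\tau)$. Then $H = W\Delta W^{-1}$ also presents $\Pic_\infty$, and
\[ H \equiv \begin{pmatrix} 2 & -1 & -c^{-1} \\ -1 & 2 & -1 \\ -c & -1 & 2 \end{pmatrix} \pmod{p^k}. \]
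Since $\rho(c) = \zeta I_d$, we obtain
\[ \det(\rho(H)) \equiv \det(\rho(H^t)) \equiv \delta \not\equiv 0 \pmod{p^k\overline{\Z}_p}. \]
Thus $h(\rho, X_n/X, 1) = \det(\rho(\Delta)) = \det(\rho(H))$ differs from $\det(\rho(\Delta^t))$. Moreover, with all reduced norms formed over $\Lambda$, neither $\Nrd(H)$ nor $\Nrd(H^t)$ lies in $\langle \Nrd(\Delta^t) \rangle_{I(\Lambda)}$. So this ideal is not the Fitting invariant, whether the presentations in Definition~\ref{def:fitt} are written in rows or in columns.
\end{example}

\begin{thebibliography}{99}

\bibitem{curtis-reiner}
Charles~W. Curtis and Irving Reiner.
\newblock {\em Methods of representation theory. Vol.~I}.
\newblock John Wiley \& Sons, New York, 1981.

\bibitem{fitting}
Hans Fitting.
\newblock Die Determinantenideale eines Moduls.
\newblock {\em Jahresber. Dtsch. Math.-Ver.}, 46:195--228, 1936.

\bibitem{gambheera}
Rusiru Gambheera.
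\newblock An equivariant main conjecture for branched $\Z_p$-towers of finite graphs and applications.
\newblock Preprint, arXiv:2610.27551, 2026.

\bibitem{gonet}
Sophia~R. Gonet.
\newblock Iwasawa theory of Jacobians of graphs.
\newblock {\em Algebr. Comb.}, 5(5):827--848, 2022.

\bibitem{iwasawa}
Kenkichi Iwasawa.
\newblock On $\Gamma$-extensions of algebraic number fields.
\newblock {\em Bull. Amer. Math. Soc.}, 65:183--226, 1959.

\bibitem{kataoka-fitting}
Takenori Kataoka.
\newblock Fitting invariants in equivariant Iwasawa theory.
\newblock arXiv:2006.04789, 2020.

\bibitem{kataoka-graphs}
Takenori Kataoka.
\newblock Fitting ideals of Jacobian groups of graphs.
\newblock {\em Algebr. Comb.}, 7(3):597--625, 2024.

\bibitem{KM-abelian}
S\"oren Kleine and Katharina M\"uller.
\newblock On the growth of the Jacobians in $\Z_p^l$-voltage covers of graphs.
\newblock {\em Algebr. Comb.}, 7(4):1011--1038, 2024.

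\bibitem{KM}
S\"oren Kleine and Katharina M\"uller.
\newblock On the non-commutative Iwasawa main conjecture for voltage covers of graphs.
\newblock arXiv:2307.15395, 2023. All references are to the version of July 2023.

\bibitem{lombardi-quitte}
Henri Lombardi and Claude Quitt\'e.
\newblock {\em Commutative algebra: constructive methods. Finite projective modules}.
\newblock Springer, Dordrecht, 2015. arXiv:1605.04832.

\bibitem{mazur-wiles}
Barry Mazur and Andrew Wiles.
\newblock Class fields of abelian extensions of $\Q$.
\newblock {\em Invent. Math.}, 76:179--330, 1984.

\bibitem{nickel-definition}
Andreas Nickel.
\newblock Non-commutative Fitting invariants and annihilation of class groups.
\newblock {\em J. Algebra}, 323(10):2756--2778, 2010.

\bibitem{nickel-stark}
Andreas Nickel.
\newblock On non-abelian Stark-type conjectures.
\newblock {\em Ann. Inst. Fourier}, 61(6):2577--2608, 2011.

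\bibitem{nickel-notes}
Andreas Nickel.
\newblock Notes on noncommutative Fitting invariants.
\newblock In {\em Development of Iwasawa theory---the centennial of K.~Iwasawa's birth}, volume~86 of {\em Adv. Stud. Pure Math.}, pages 27--60. Math. Soc. Japan, Tokyo, 2020.
\newblock With an appendix by Henri Johnston and Andreas Nickel.

\bibitem{vallieres}
Daniel Valli\`eres.
\newblock On abelian $\ell$-towers of multigraphs.
\newblock {\em Ann. Math. Qu\'e.}, 45(2):433--452, 2021.

\end{thebibliography}

\end{document}
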